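\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{table}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Om}{\mathcal O}
\newcommand{\bfP}{\mathcal P}
\newcommand{\p}{\mathfrak p}
\newcommand{\idl}{\mathfrak l}
\newcommand{\rb}{\bar\rho_{\mathfrak p}}

\begin{document}

\title{Discarding the ghost solutions of signature $(5,p,3)$}
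\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming Darmon's large image conjecture, Pacetti and Villagra Torcomian showed that $x^5+y^p+z^3=0$ has no non-trivial primitive solutions with $3\nmid z$ when the prime $p$ is large. The hypothesis on $z$ serves to avoid two ghost solutions. We discard them by a symplectic argument when $p\equiv\pm19,\pm29\pmod{60}$. Under the same conjecture, this solves the equation completely for a quarter of all prime exponents. For the other exponents we show that the ghost representation meets no local obstruction. We also prove, without any conjecture, that for $p>109$ the even coordinate of a primitive solution is a multiple of $3$, and that $y$ is either prime to $30$ or divisible by $30$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An integral solution $(a,b,c)$ of the generalized Fermat equation $x^q+y^p+z^r=0$ is \emph{primitive} when $\gcd(a,b,c)=1$ and \emph{trivial} when $abc=0$. Beal's conjecture predicts that every primitive solution is trivial once the three exponents exceed $2$. Darmon \cite{Darmon} proposed to fix $q$ and $r$ and to let $p$ vary. A solution then gives a mod $p$ Galois representation of small conductor, which should come from one of finitely many Hilbert newforms, and these newforms have to be discarded. For distinct odd primes $q$ and $r$, the representation is realized by a hypergeometric motive \cite{GP}, now known to be modular \cite{MPV}. This article is about the last step, for the equation
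\begin{equation}\label{eq:5p3}
x^5+y^p+z^3=0.
\end{equation}

\subsection{The obstruction}
Set $K=\Q(\sqrt5)$ and
\[
\bfP=\{2,3,5,7,11,13,19,29,31,41,61,71,79,89,101,109\}.
\]
Pacetti and Villagra Torcomian \cite{PV} attach to a solution of \eqref{eq:5p3} a genus $2$ curve depending on $t=-a^5/c^3$. For each prime $\p\mid p$ of $K$, its Jacobian gives a two-dimensional residual representation $\rb$ of $\Gal_K$. Their Theorem~A leaves three possibilities when $p\notin\bfP$: the representation is reducible, or comes from a form with complex multiplication, or comes from one of the parameters $t=-1/8$ and $t=9/8$. These two \emph{ghost solutions} arise from the identity $1+2^3=3^2$, and not from primitive solutions of \eqref{eq:5p3}.

The first two possibilities are handled in \cite{PV} with the following case of \cite[Conjecture 4.1]{Darmon}.

\begin{conj}\label{conj}
There is a constant $C$ with the following property. Let $A/K$ be an abelian surface with $\End_K(A)\otimes\Q=\End_{\overline K}(A)\otimes\Q\simeq K$. Then the image of $\Gal_K$ on $A[\p]$ contains $\mathrm{SL}_2(\F_\p)$ for every $\p$ of residue characteristic greater than $C$.
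\end{conj}

The conjecture does not exclude a congruence with a ghost solution. For this reason \cite[Theorem C]{PV} covers only solutions with $3\nmid c$, whose inertial type at $3$ differs from that of the ghosts. Later, Cazorla Garc\'ia, Pacetti and Villagra Torcomian \cite{CPV} extended the conditional elimination of forms with complex multiplication to general $q$ and $r$. Chocian \cite{Chocian} announced a computer-assisted solution of \eqref{eq:5p3} for $p=7$. We know of no earlier result that discards the ghosts when $3\mid c$ for infinitely many $p$.

\subsection{Main results}
The first result determines which solutions can fall in each case of \cite[Theorem A]{PV}, and removes the ghosts for a quarter of the primes.

\begin{mainthm}\label{thmA}
Let $p\notin\bfP$ be a prime and let $(a,b,c)$ be a non-trivial primitive solution to \eqref{eq:5p3}. Then exactly one of the following holds:
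\begin{enumerate}
\item $30\mid b$, and $\rb$ is reducible.
\item $6\mid a$, $5\nmid bc$, and $\rb$ is induced from $\Q(\zeta_5)$.
\item $30\mid c$, and $\rb$ is induced from $K(\sqrt{-3})$.
\item $6\mid c$, $5\nmid abc$, $p\not\equiv\pm19,\pm29\pmod{60}$, and $\rb$ comes from a ghost solution.
\end{enumerate}
\end{mainthm}

This has an unconditional Diophantine consequence.

\begin{mainthm}\label{thmB}
Let $p\notin\bfP$ be a prime and let $(a,b,c)$ be a primitive solution to \eqref{eq:5p3}. Then:
\begin{enumerate}[(i)]
\item The one of $a,b,c$ that is even is divisible by $3$. In particular $3\mid abc$.
\item Among $2,3,5$ and the primes $\ell<p^{1/4}-1$, either all divide $b$ or none does.
\end{enumerate}
\end{mainthm}

In comparison, \cite[Theorem B]{PV} excludes odd values of $b$ divisible by $3$ or $5$ (see also Remark~\ref{rem:B}). Up to sign, \eqref{eq:5p3} has twelve primitive solutions modulo $6$. Part (i) leaves only the three that are reductions of trivial solutions, so it is the best possible statement modulo $6$.

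The main result removes the hypothesis $3\nmid c$ from \cite[Theorem C]{PV} for a set of primes of density $1/4$.

\begin{mainthm}\label{thmC}
Assume Conjecture~\ref{conj}. For every sufficiently large prime
\[
p\equiv\pm19,\ \pm29\pmod{60},
\]
the equation $x^5+y^p+z^3=0$ has no non-trivial primitive solutions. For every other sufficiently large prime $p$, any such solution $(a,b,c)$ has $6\mid c$ and $5\nmid abc$.
\end{mainthm}

One would like the first assertion for all large $p$, and we have not been able to prove this. The next result shows that no further congruence class can be gained by comparing $\rb$ with the ghost representation prime by prime, even taking the Weil pairing into account. In it $J(a,c)$ is the Frey Jacobian, and $J(1,2)$ is the ghost $t=-1/8$.

\begin{mainthm}\label{thmD}
Let $p\ge7$ be a prime with $p\not\equiv\pm19,\pm29\pmod{60}$. For every prime $\ell$, equation \eqref{eq:5p3} has a non-trivial primitive solution $(a,b,c)\in\Z_\ell^3$ with the following property. Over each completion of $K$ above $\ell$ there is an isomorphism of Galois modules $J(a,c)[p]\simeq J(1,2)[p]$ that respects the real multiplication and the Weil pairing.
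\end{mainthm}

\subsection{The symplectic argument}
For the ghosts, inertia acts irreducibly both at $3$ and at $\sqrt5$.So each of the two primes determines, up to squares, the factor by which a congruence multiplies the Weil pairing. We show that at $\sqrt5$ the congruence is induced by an isomorphism of special fibres, and the factor is $1$. At $3$ it is induced by the Frobenius isogeny of $Y^2=X^3-X$, and the factor is $3$.

Comparing symplectic types at two primes is an idea of Halberstadt and Kraus \cite{HK}. Criteria for elliptic curves with non-abelian inertia are given by Freitas, Naskr\k{e}cki and Stoll \cite{FNS} and by Freitas and Kraus \cite{FK}. Our argument at $3$ is a genus $2$ version of theirs. That a symplectic argument might be useful here is suggested in \cite[\S7.3]{PV}. The only machine computations we rely on are those behind the results quoted from \cite{PV}.

\subsection*{Notation}
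\begin{itemize}
\item $\phi=(1+\sqrt5)/2$ and $\Om=\Z[\phi]$. Conjugation in $K$ is written $x\mapsto x'$.
\item $N\idl$ is the norm of a prime $\idl$ of $K$, and $D_\idl\supset I_\idl$ are its decomposition and inertia groups.
\item $p\ge7$ is a prime, $\p\mid p$ is a prime of $K$, and $\chi_p$ is the mod $p$ cyclotomic character.
\end{itemize}

\section{The Frey curve}\label{sec:curve}

\subsection{An integral model}
For $a^5+c^3\ne0$, consider the curve
\begin{equation}\label{eq:curve}
C(a,c):\ y^2=f(x)=x^6-10ax^3-12cx+5a^2,
\end{equation}
and let $J(a,c)$ be its Jacobian. The discriminant of $f$ is $2^{12}3^65^5(a^5+c^3)^2$, and $C(u^3a,u^5c)\simeq C(a,c)$ for $u\neq0$. When $ac\ne0$, the substitution $x\mapsto a^2/(cx)$ identifies \eqref{eq:curve} with the Frey curve
\[
y^2=5x^6-12x^5+10tx^3+t^2,\qquad t=-a^5/c^3,
\]
of \cite[\S7.1]{PV}. Up to signs, \eqref{eq:curve} is the model of Chen and Villagra Torcomian recalled there. We call $J(1,2)$ and $J(3,-6)$ the \emph{ghosts}. They correspond to $t=-1/8$ and $t=9/8$.

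By \cite[\S7.1]{PV}, the family acquires real multiplication by $K$ over $K$. The geometric endomorphism ring of the generic fibre is a saturated subring of $\End J(0,1)_{\overline\Q}=\Z[\zeta_5]$. The family is not isotrivial, so this subring is $\Om$. Thus $\Om$ acts on every $J=J(a,c)$, it is fixed by the Rosati involution, and $\Gal(K/\Q)$ acts on it by conjugation. The representation $\rb$ is the one on $J[\p]$, and its determinant is $\chi_p$.

\begin{thm}[Pacetti--Villagra Torcomian]\label{thm:PV}
Let $(a,b,c)$ be a non-trivial primitive solution to \eqref{eq:5p3} and let $J=J(a,c)$.
\begin{enumerate}
\item At a prime $\idl\nmid15$, the reduction of $J$ is good if $\idl\nmid b$ and multiplicative if $\idl\mid b$. The representation $\rb$ is unramified outside $15p$ and finite at the primes above $p$.
\item If $\ell\in\{3,5\}$ divides $b$, then $J$ has potentially multiplicative reduction at $\ell$.
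\item Suppose that $p\notin\bfP$ and that $\rb$ is irreducible. Then over $\overline\F_p$ it is isomorphic to one of the following:
\begin{itemize}
\item a residual representation of a Hilbert newform with complex multiplication, of parallel weight $2$, trivial character and level dividing $(3\sqrt5)^3$;
\item the representation on $J_0[\p_0]$, for a ghost $J_0$ and a prime $\p_0\mid p$.
\end{itemize}
\end{enumerate}
\end{thm}
\begin{proof}
See Theorem 2.1, Proposition 7.4, Theorem 7.8 and Theorem A of \cite{PV}.
\end{proof}

In the last case we say that $\rb$ \emph{comes from a ghost solution}.

Recall that at a prime $\idl\nmid p$ of potentially multiplicative reduction,
\begin{equation}\label{eq:special}
(\rb|_{D_\idl})^{\mathrm{ss}}\simeq\delta\oplus\delta\chi_p,\qquad\delta^2=1.
\end{equation}

\subsection{The trace of Frobenius at $2$}

\begin{lemma}\label{lemma:2}
For a non-trivial primitive solution, the trace of $\rb(\Frob_{(2)})$ is $0$ if $a$ is even, $\pm5$ if $b$ is even, and $-1$ if $c$ is even. For both ghosts it is $-1$.
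\end{lemma}
\begin{proof}
If $b$ is even, use \eqref{eq:special}. Otherwise put $y=2Y+x^3+a$, which gives
\[
Y^2+(x^3+a)Y=-3ax^3-3cx+a^2.
\]
Modulo $2$ this is $Y^2+x^3Y=x$ if $a$ is even, and $Y^2+(x^3+1)Y=x^3+1$ if $c$ is even. These are smooth curves of genus $2$, with $5$ and $7$ points over $\F_4$ respectively. The trace $s\in\Om$ of the Frobenius of $\F_4$ commutes with the Frobenius of $\F_2$, which conjugates $\Om$. Hence $s\in\Z$, and the number of points is $5-2s$.
\end{proof}

\section{Local types at potentially wild primes}\label{sec:local}

In this section $\ell\in\{3,5\}$ and $\idl$ is the prime of $K$ above $\ell$. Let $F=\Q_\ell^{\mathrm{ur}}$ and $I=\Gal_F$. Thus $I_\idl=I$ for $\ell=3$, while $I_\idl$ has index $2$ in $I$ for $\ell=5$. We normalize the valuation by $v(\ell)=1$, and write $x\approx y$ when $v(x/y-1)>0$.

Suppose that $J=J(a,c)$ has potentially good reduction, with special fibre $\bar J$ over $\overline\F_\ell$. By \cite{ST}, the group $I$ acts on $\bar J$ by automorphisms. The reduction map $J[p]\to\bar J[p]$ is an isomorphism compatible with $I$, with $\Om$ and with the Weil pairing. Let $e_\ell$ be the order of the image of $I_\idl$ in $\mathrm{Aut}(\bar J)$. In all our cases it divides $60$.

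This image acts faithfully on $J[\p]$. Indeed, an element $\sigma$ that is trivial on $J[\p]$ is trivial on the $\p$-adic Tate module, because its order is prime to $p$. Then $(\sigma-1)\bar J$ is an abelian variety with an action of $\Om$ and trivial $\p$-adic Tate module, so it is zero.

We compute the action from the stable model, as in \cite{DDMM}. Suppose that a substitution $x=x_1+\varpi X$, $y=\eta Y$ turns \eqref{eq:curve} into an integral equation whose reduction has positive genus. That reduction is a component of the stable fibre. If $\sigma\in I$ preserves the disc $v(x-x_1)\ge v(\varpi)$, it acts on the component by the reduction of
\begin{equation}\label{eq:action}
(X,Y)\longmapsto\Big(\frac{\sigma\varpi}{\varpi}X+\frac{\sigma x_1-x_1}{\varpi},\ \frac{\sigma\eta}{\eta}Y\Big).
\end{equation}
If the genera of the components found add up to $2$, then $J$ has potentially good reduction. In that case $\bar J$ is the product of their polarized Jacobians.

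\subsection{Wild clusters}

\begin{defi}
A \emph{wild cluster} of $f$ is a monic irreducible factor $g\in F[x]$ of degree $\ell$ whose roots are closer to each other than to the roots of $h=f/g$.
\end{defi}

Let $r$ be a root of such a factor, and let $\tau$ be an element of wild inertia that moves $r$. Put $\varpi=\tau r-r$ and choose $\eta$ with $\eta^2=\varpi^\ell h(r)$. Since $\tau\varpi\approx\varpi$, we have $\tau^ir-r\approx i\varpi$ for $0<i<\ell$. Therefore
\begin{equation}\label{eq:varpi}
\varpi^{\ell-1}\approx-f'(r)/h(r),
\end{equation}
and the substitution $x=r+\varpi X$, $y=\eta Y$ gives the component $Y^2=X^\ell-X$. By \eqref{eq:action}, $I$ acts on it through the group
\[
B_\ell=\{(X,Y)\mapsto(\gamma^2X+\beta,\gamma Y):\ \gamma\in\mu_{2\ell-2},\ \beta\in\F_\ell\},
\]
of order $12$ or $40$. The character $\gamma(\sigma)$ is the residue of $\sigma\eta/\eta$, so it depends only on $v(\eta)$ modulo $\Z$. If $v(\eta)$ has denominator $2\ell-2$, then $I\to B_\ell$ is onto.

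\begin{lemma}\label{lemma:rigid}
Two surjections $I\to B_\ell$ with the same kernel and the same character $\gamma$ are conjugate by an element of $B_\ell$.
\end{lemma}
\begin{proof}
They differ by an automorphism of $B_\ell$ that induces the identity on $B_\ell/\F_\ell$. Inner automorphisms induce every automorphism of $\F_\ell$, so we may assume that it is also the identity on $\F_\ell$. It is then given by a $1$-cocycle of $\mu_{2\ell-2}$ with values in $\F_\ell$. This cocycle is a coboundary, so the automorphism is inner.
\end{proof}

To compare kernels we use an invariant of the field $L=F(r)$. Take $z\in L$ with $v(z)\notin\Z$ and put $\xi=\tau(z)/z-1$. Write $z$ as a unit times a power of a uniformizer. One sees that another choice of $z$ or $\tau$ gives an element $\approx n\xi$, with $n$ an integer prime to $\ell$. In all our cases $v(\xi)=1/(\ell(\ell-1))$. We define
\[
\kappa(L)=\text{the residue of }\ \xi^{\ell(\ell-1)}/\ell\ \text{ in }\overline\F_\ell^{\times}.
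\]
It depends only on the $F$-isomorphism class of $L$. If $z=r-x_0$ with $x_0\in F$, then $\xi=\varpi/z$.

\begin{lemma}\label{lemma:krasner}
Let $\ell=3$. A cubic extension $L/F$ with $v(\xi)=1/6$ is determined up to isomorphism by $\kappa(L)$. The one with $\kappa(L)=1$ is $F\big(\sqrt[3]{1+3\sqrt5}\big)$.
\end{lemma}
\begin{proof}
Let $P=x^3+a_2x^2+a_1x+a_0$ be the minimal polynomial of a uniformizer $\pi$. Differences of its roots have valuation $1/2$. Hence $v(P'(\pi))=1$, which forces $v(a_1)=1$. Multiplying $\pi$ by a unit of $F$, we may assume $a_1=3$. Then $(\tau\pi-\pi)^2\approx-3$, and $\kappa(L)$ is the residue of $-9/a_0^2$. So, after a change of sign of $\pi$, the invariant determines $a_0$ modulo $9$.

If $Q$ is another such polynomial with the same constant term modulo $9$, then $v(Q(\pi))\ge5/3$. Some root $\pi_1$ of $Q$ therefore has $v(\pi-\pi_1)>1/2$, and Krasner's lemma gives $\pi_1\in L$. For the last assertion take $\pi=\sqrt[3]{1+3\sqrt5}-1$, which has $a_1=3$ and $a_0=-3\sqrt5$.
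\end{proof}

When $\ell=3$ there are two clusters, and the real multiplication links them. Give $\Om$ the symmetric bilinear form for which $\{1,\phi\}$ is an orthonormal basis. For an elliptic curve $E$, this form defines the product polarization on $E\otimes_\Z\Om$.

\begin{lemma}\label{lemma:tensor}
Let $\ell=3$. Suppose that $f$ is a product of two wild clusters and that $I$ maps onto $B_3$ for each. Let $E$ be either of the two components. Then $\bar J\simeq E\otimes_\Z\Om$, compatibly with $I$, with $\Om$ and with the polarizations.
\end{lemma}
\begin{proof}
We have $\bar J=E_1\times E_2$. The endomorphism $\phi$ is symmetric and commutes with $I$. It therefore has the form $\left(\begin{smallmatrix}m&\hat u\\u&n\end{smallmatrix}\right)$, where $m,n\in\Z$ and $u:E_1\to E_2$ is $I$-equivariant. The relation $\phi^2=\phi+1$ gives $\deg u=1+m-m^2$ and $(m+n)u=u$. Hence $u$ is an isomorphism and $\{m,n\}=\{0,1\}$. Order the factors so that $m=0$. Then $\phi$ maps $E_1$ isomorphically onto $E_2$, and the natural map $E_1\otimes\Om\to\bar J$ is the required isomorphism.
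\end{proof}

In the situation of Lemma~\ref{lemma:tensor}, or when $\ell=5$ and $I\to B_5$ is onto, we get
\begin{equation}\label{eq:kernel}
\ker(\rb|_{I_\idl})=\ker(I\to B_\ell).
\end{equation}
For $\ell=5$ this uses that $\gamma$ has order $8$, so that $\ker\gamma\subset I_\idl$. The fixed field of this kernel is $L(\ell^{1/(2\ell-2)})$, and all its subfields of degree $\ell$ over $F$ are conjugate to $L$. Hence the kernel determines $\kappa=\kappa(L)$. For $\ell=3$ the converse holds by Lemma~\ref{lemma:krasner}.

\subsection{The image of inertia}

\begin{prop}\label{prop:types}
Let $J=J(a,c)$ be a ghost, or let $a,c\in\Z$ satisfy $\ell\nmid a^5+c^3$. Then $J$ has potentially good reduction at $\ell$, with the invariants listed in Table~\ref{table}. When $e_\ell\in\{12,20\}$, all components of positive genus come from wild clusters and $I$ maps onto $B_\ell$. The last two columns of the table refer to this case.
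\end{prop}

\begin{table}[ht]
\begin{tabular}{|c|l||c|c|c|}
\hline
$\ell$ & Condition & $e_\ell$ & $v(\eta)$ & $\kappa$\\
\hline\hline
$3$ & $3\mid a$ & $5$ & -- & --\\
$3$ & $3\nmid ac$ & $4$ or $12$ & $3/4$ & $1$\\
$3$ & $3\mid c$ & $4$ or $12$ & $3/4$ & $-1$\\
$5$ & $5\mid c$ & $3$ & -- & --\\
$5$ & $5\nmid c$ & $4$ or $20$ & $5/8$ & $-(1-t)^2$\\
\hline
$3$ & either ghost & $12$ & $5/4$ & $-1$\\
$5$ & either ghost & $20$ & $5/8$ & $1$\\
\hline
\end{tabular}
\medskip
\caption{Local invariants. The first five rows assume $\ell\nmid a^5+c^3$.}\label{table}
\end{table}

\begin{proof}
(1) \emph{The case $\ell=3$, $3\mid a$.} The substitution $x=3^{1/5}X$, $y=3^{3/5}Y$ gives the smooth curve $Y^2=X^6-4cX$. Hence $e_3=5$.

\smallskip
(2) \emph{The case $\ell=3$, $3\nmid a$.} Changing the signs of both $a$ and $c$ if necessary, we may write $a=1+3k$. Then $c\equiv0$ or $1\pmod 3$, and $f\equiv(x-\phi)^3(x-\phi')^3\pmod3$. Let $f=gh$ be the corresponding factorization. The two factors are conjugate over $\Q_3$, so it suffices to study $g$. We have
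\begin{equation}\label{eq:fphi}
f(\phi)=5(a-1)^2+(8-20a-12c)\phi\equiv-3m\phi\pmod9,\qquad m=1-k+c.
\end{equation}
For $x\approx\phi$ we have $h(x)\approx-\sqrt5$ and $f'(x)=6(x^5-5ax^2-2c)\approx-3(1+c)$.

If $3\mid m$, the substitution $x=\phi+3^{1/2}X$, $y=3^{3/4}Y$ gives an elliptic curve $Y^2=u_3X^3+u_1X$, and $e_3=4$.

If $3\nmid m$, then $g(\phi+z)$ is Eisenstein, so $g$ is a wild cluster. For $z=r-\phi$, equations \eqref{eq:fphi} and \eqref{eq:varpi} give
\[
z^3\approx-3m\phi/\sqrt5,\qquad\varpi^2\approx-3(1+c)/\sqrt5.
\]
Thus $v(\eta)=3/4$, and $e_3=12$ by Lemma~\ref{lemma:tensor}. Since $\sqrt5\,\phi^2=1+3\phi\approx1$, we find $\varpi^6/(3z^6)\approx-(1+c)$. This is the stated value of $\kappa$.

\smallskip
(3) \emph{The ghost $(1,2)$ at $3$.} The factorization modulo $3$ is as in (2). Now
\[
f(\phi)=-36\phi,\qquad f'(\phi)=-36,\qquad f''(\phi)=30\sqrt5\,\phi.
\]
The Newton polygon shows that $z=r-\phi$ satisfies $z^3\approx-9\phi/\sqrt5$. So $v(z)=2/3$ and $g$ is a wild cluster. All coefficients of $f'$ are divisible by $3$, so $f'(r)\approx f''(\phi)z$. Then \eqref{eq:varpi} gives $\varpi^2\approx3\phi z$. Hence $v(\varpi)=5/6$, $v(\eta)=5/4$, and $\varpi^6/(3z^6)\approx9\phi^3/z^3\approx-1$.

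\smallskip
(4) \emph{The ghost $(3,-6)$ at $3$.} Here $f=x^6-30x^3+72x+45$, and $f(3^{1/3}X)/9$ reduces to $(X^3-\phi)(X^3-\phi')$. So $f$ is a product of two wild clusters. A root $r$ of the first satisfies
\[
r^3\approx3\phi,\qquad h(r)\approx3\sqrt5,\qquad f'(r)\approx72\approx-9.
\]
Thus $\varpi^2\approx3/\sqrt5$ and $v(\eta)=\frac12(\frac32+1)=\frac54$. Taking $z=r$ gives $\varpi^6/(3z^6)\approx1/(5\sqrt5\,\phi^2)\approx-1$.

\smallskip
(5) \emph{The case $\ell=5$, $5\mid c$.} The substitution $x=5^{1/6}X$, $y=\sqrt5\,Y$ gives $Y^2=X^6+a^2$. Since $\sqrt5\in K$, we get $e_5=3$.

\smallskip
(6) \emph{The case $\ell=5$, $5\nmid c$.} We have $f\equiv x(x-x_0)^5\pmod5$, where $x_0$ is any integer congruent to $2c$. Moreover
\[
xf'(x)-f(x)=5(x^6-4ax^3-a^2)\equiv5(x^3-2a)^2\pmod{25}.
\]
For $x\approx x_0$ this expression is $\approx20c^6(1-t)^2$, which has valuation $1$.

If $25\mid f(x_0)$, then $v(f'(x_0))=1$. The substitution $x=x_0+5^{1/4}X$, $y=5^{5/8}Y$ gives a smooth curve $Y^2=u_5X^5+u_1X$. So $I$ acts through a cyclic group of order $8$, and $e_5=4$.

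Otherwise the quintic factor of $f$ is Eisenstein in $z=x-x_0$, and is a wild cluster with $h(r)\approx2c$. By \eqref{eq:varpi}, $\varpi^4\approx-5(1-t)^2$. Hence $v(\eta)=5/8$ and $e_5=20$. Since $(r-x_0)^{20}\approx(f(x_0)/2c)^4\approx5^4$, we get $\kappa=-(1-t)^2$.

Both ghosts fall under this last case, because $f(-1)=40$ for $(1,2)$ and $f(-2)=205$ for $(3,-6)$. Both have $t\equiv3\pmod5$, so $\kappa=1$.
\end{proof}

\begin{coro}\label{coro:local}
Let $(a,b,c)$ be a non-trivial primitive solution to \eqref{eq:5p3}.
\begin{enumerate}
\item If $\rb|_{D_\idl}$ is reducible over $\overline\F_p$, then $\ell\mid b$ or $e_\ell=4$.
\item If every Frobenius lift in $D_\idl$ has trace $0$, then $\ell\nmid b$ and $e_\ell$ is odd.
\item If some element of $I_\idl$ has trace $0$, then $\ell\nmid b$ and $e_\ell$ is even.
\end{enumerate}
\end{coro}
\begin{proof}
(1) If $e_\ell\in\{12,20\}$, then $\rb(I_\idl)$ is non-abelian of order prime to $p$, so it is absolutely irreducible. If $e_\ell$ is odd, then $N\idl\equiv-1\pmod{e_\ell}$, so Frobenius exchanges the two eigenlines of inertia.

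(2) If $\ell\mid b$, the trace of a Frobenius lift $\sigma$ is $\pm10$ or $\pm6$ by \eqref{eq:special}. Suppose that $e_\ell$ is even. Then $\rb(\sigma)$ lies in the algebra spanned by $\rb(I_\idl)$. This is clear when $e_\ell\in\{12,20\}$. When $e_\ell=4$ it holds because $N\idl\equiv1\pmod4$, so that $\rb(\sigma)$ commutes with the non-scalar group $\rb(I_\idl)$. By hypothesis $\rb(\sigma)x$ has trace $0$ for every $x$ in this algebra. This fails for $x=\rb(\sigma)^{-1}$.

(3) Such an element has eigenvalues $\pm\sqrt{-1}$, which \eqref{eq:special} excludes when $\ell\mid b$. Its image has order $4$.
\end{proof}

\section{Discarding ghost solutions}\label{sec:ghost}

Throughout this section $J_0$ is one of the two ghosts.

\begin{prop}\label{prop:ghost}
Let $(a,b,c)$ be a non-trivial primitive solution such that $\rb$ comes from a ghost solution. Then $e_3=12$, $e_5=20$, $6\mid c$ and $5\nmid abc$.
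\end{prop}
\begin{proof}
Lemma~\ref{lemma:2} shows that $c$ is even. Inertia at $3$ and at $\sqrt5$ acts irreducibly on $J_0[\p_0]$, so $b$ is prime to $15$ by \eqref{eq:special}. By \eqref{eq:kernel}, the invariants $e_\ell$ and $\kappa$ agree with those of $J_0$. Table~\ref{table} then gives $3\mid c$, $5\nmid c$ and $(1-t)^2\equiv-1\pmod5$. The last congruence implies $5\nmid a$.
\end{proof}

The conclusion $3\mid c$ is \cite[Theorem 7.18]{PV}. When $3\mid c$, the kernels of inertia need not distinguish a solution from a ghost. But Table~\ref{table} shows that $v(\eta)$ still differs at $3$, and the Weil pairing detects this.

\subsection{The two local multipliers}

\begin{lemma}\label{lemma:at3}
Let $J=J(a,c)$ with $3\nmid a$, $3\mid c$ and $e_3=12$. There are two $I$-equivariant isogenies $\Psi,\Psi^*:\bar J\to\bar J_0$ between the special fibres at $3$, each multiplying the Weil pairing by $3$. The first is $\Om$-linear, and the second satisfies $\Psi^*x=x'\Psi^*$ for $x\in\Om$.
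\end{lemma}
\begin{proof}
Write $\bar J=E\otimes\Om$ and $\bar J_0=E_0\otimes\Om$ as in Lemma~\ref{lemma:tensor}. Both $E$ and $E_0$ are the curve $Y^2=X^3-X$, with $I$ acting through surjections $\alpha,\alpha_0:I\to B_3$. These have the same kernel, because $\kappa=-1$ for both. Their characters satisfy $\gamma_0=\gamma^3$, because $\frac54\equiv3\cdot\frac34\pmod\Z$.

The Frobenius isogeny $\mathrm{Fr}(X,Y)=(X^3,Y^3)$ satisfies $\mathrm{Fr}\circ\alpha(\sigma)=\alpha^{(3)}(\sigma)\circ\mathrm{Fr}$, where $\alpha^{(3)}$ is obtained by cubing the coefficients of $\alpha$. The surjection $\alpha^{(3)}$ has the same kernel as $\alpha$, and its character is $\gamma^3$. By Lemma~\ref{lemma:rigid} it is conjugate to $\alpha_0$. Composing $\mathrm{Fr}$ with an element of $B_3$, we obtain an $I$-equivariant isogeny $\psi:E\to E_0$ of degree $3$.

Take $\Psi=\psi\otimes1$ and $\Psi^*=\psi\otimes s$, where $s(x)=\phi x'$. The map $s$ is an isometry of $\Om$, since $s(1)=\phi$ and $s(\phi)=-1$.
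\end{proof}

If $p$ splits in $K$, then $J[p]=J[\p]\oplus J[\p']$. The summands are orthogonal, so the Weil pairing is non-degenerate on each.

\begin{lemma}\label{lemma:at5}
Let $p$ split in $K$, and let $J=J(a,c)$ with $5\nmid c(a^5+c^3)$ and $e_5=20$. If $J[\p]$ and $J_0[\p_0]$ are isomorphic as $I_{(\sqrt5)}$-modules, then some such isomorphism preserves the Weil pairing.
\end{lemma}
\begin{proof}
Both curves reduce to $Y^2=X^5-X$. The two surjections from the inertia group of $\Q_5$ onto $B_5$ have the same kernel by \eqref{eq:kernel}. They have the same character because $v(\eta)=5/8$ for both. By Lemma~\ref{lemma:rigid}, an automorphism of the reduced curve intertwines them. It induces an equivariant isomorphism $\Theta:J[p]\to J_0[p]$ that preserves the pairing.

It remains to see that $\Theta$ maps $J[\p]$ to $J_0[\p_0]$. Let $\tau$ be an element of wild inertia that acts non-trivially. The quotient of the reduced curve by $\tau$ has genus $0$, so the eigenvalues of $\tau$ on $J[p]$ are the four primitive fifth roots of unity. Since $\tau$ has determinant $1$ on $J[\p]$ and on $J[\p']$, these are the two eigenspaces of $\tau+\tau^{-1}$. The same holds for $J_0$. By hypothesis the eigenvalues on $J[\p]$ and $J_0[\p_0]$ agree, and the claim follows.
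\end{proof}

\begin{thm}\label{thm:symplectic}
Let $p\equiv\pm19,\pm29\pmod{60}$ and let $(a,b,c)$ be a non-trivial primitive solution to \eqref{eq:5p3}. Then $\rb$ does not come from a ghost solution.
\end{thm}
\begin{proof}
The congruence says that $\left(\frac5p\right)=1$ and $\left(\frac3p\right)=-1$. Suppose that $\rb$ comes from a ghost solution. Both representations are defined over $\F_p$, so there is a $\Gal_K$-isomorphism $\Lambda:J[\p]\to J_0[\p_0]$. It multiplies the Weil pairing by some $d\in\F_p^\times$.

By Proposition~\ref{prop:ghost}, Lemmas~\ref{lemma:at3} and~\ref{lemma:at5} both apply. Each of the groups $I_{(3)}$ and $I_{(\sqrt5)}$ acts absolutely irreducibly on $J[\p]$. So any isomorphism $J[\p]\to J_0[\p_0]$ that commutes with one of them is a scalar multiple of $\Lambda$, and multiplies the pairing by $d$ times a square.

Lemma~\ref{lemma:at5} now shows that $d$ is a square. Lemma~\ref{lemma:at3} shows that $3d$ is a square, using $\Psi$ if $\p_0=\p$ and $\Psi^*$ if $\p_0=\p'$. This contradicts $\left(\frac3p\right)=-1$.
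\end{proof}

\subsection{The remaining exponents}

\begin{proof}[Proof of Theorem~\ref{thmD}]
For $\ell\ne3$, choose positive integers $m,n$ with $15m+1=pn$. The triple $(9^{3m},-9^n,2\cdot9^{5m})$ solves \eqref{eq:5p3} and is primitive in $\Z_\ell^3$. Its curve is isomorphic to $C(1,2)$.

For $\ell=3$, take $(1,b,3)$ with $b\in\Z_3$ and $b^p=-28$. By \eqref{eq:fphi}, the Jacobian $J=J(1,3)$ has $e_3=12$. Let $\Psi:\bar J\to\bar J_0$ be as in Lemma~\ref{lemma:at3}, with $J_0=J(1,2)$.

Let $\sigma\in\Gal_{\Q_3}$ be a Frobenius lift. On the Tate modules of $J$ and $J_0$ it acts through endomorphisms $\pi$ and $\pi_0$ of the special fibres \cite{ST}. These conjugate $\Om$ and multiply the pairings by $3$. Thus $\pi_0\Psi\pi^{-1}$ is again an $\Om$-linear, $I$-equivariant quasi-isogeny that multiplies the pairing by $3$. The commutant of $I$ and $\Om$ in $\End(E\otimes\Om)\otimes\Q$ is $K$. Hence $\pi_0\Psi\pi^{-1}=x\Psi$ with $x\in K$ and $x^2=1$. It follows that $\Psi$ commutes with $\sigma^2$, and so with $D_{(3)}$.

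The hypothesis on $p$ says that $3$ is a square in $\Om/p\Om$. Choose $w\in\Om/p\Om$ with $3w^2=1$. Then $w\Psi:J[p]\to J_0[p]$ is the required isomorphism.
\end{proof}

\section{Small residual images}\label{sec:images}

The field $K$ has class number one, and the units $-1$ and $\phi$ have independent signs. By class field theory, $K$ therefore has exactly three quadratic extensions unramified at the finite primes not dividing $15$. They are
\begin{equation}\label{eq:fields}
\Q(\zeta_5),\qquad K(\sqrt{-3}),\qquad\Q(\zeta_{15})^+.
\end{equation}
In this section $(a,b,c)$ is a non-trivial primitive solution to \eqref{eq:5p3}.

\subsection{Reducible representations}
In \cite[Corollary 7.7]{PV}, irreducibility is obtained for $p>13$ if $2\nmid b$, for $p>41363281$ if $3\nmid b$, and for $p>335809$ if $5\nmid b$. We lower all three bounds to $p>5$. The use of units to control the diagonal characters is standard; see \cite{FS}.

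\begin{prop}\label{prop:reducible}
If $\rb$ is reducible over $\overline\F_p$, then $30\mid b$ and $\rb^{\mathrm{ss}}\simeq\theta\oplus\theta\chi_p$ with $\theta^2=1$.
\end{prop}
\begin{proof}
Write $\rb^{\mathrm{ss}}=\theta\oplus\theta^{-1}\chi_p$. The character $\theta$ is unramified outside $15p$. By Corollary~\ref{coro:local}(1) and \eqref{eq:special}, its restrictions to $I_{(3)}$ and $I_{(\sqrt5)}$ have order dividing $4$.

Let $j_1,j_2$ be the two ring homomorphisms $\Om\to\overline\F_p$. The representation $\rb$ is finite at $p$, and $p$ is unramified in $K$. By Raynaud's theorem \cite[Corollaire 3.4.4]{Raynaud}, the id\`ele class character of $\theta$ equals $j_1^{-n_1}j_2^{-n_2}$ on $(\Om\otimes\Z_p)^\times$, with $n_1,n_2\in\{0,1\}$. Evaluate this character at the totally positive unit $\phi^2$. The primes $3$ and $\sqrt5$ contribute signs. If $n_1\ne n_2$, we get $j_i(\phi^2)=\pm1$ for some $i$. This is impossible, because $\phi^2-1=\phi$ and $\phi^2+1=\sqrt5\,\phi$.

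After exchanging the two characters if necessary, $\theta$ is thus unramified at $p$. Then $\theta^4$ is unramified everywhere, so $\theta^4=1$. The character $\theta^2$ is totally even. By \eqref{eq:fields}, it is trivial or cuts out $\Q(\zeta_{15})^+$.

The trace of $\Frob_{(2)}$ is $\zeta+4\zeta^{-1}$ with $\zeta=\theta(\Frob_{(2)})$. Its square is $25$ if $\zeta^2=1$ and $-9$ otherwise. Neither value is congruent to $0$ or $1$ modulo $p$. By Lemma~\ref{lemma:2}, $b$ is even and the square of the trace is $25$.

Suppose that $\theta^2\ne1$. The prime $2$ is inert in $\Q(\zeta_{15})^+$, so $25\equiv-9$ and $p=17$. The prime $\sqrt5$ ramifies in that field, so $e_5=4$ and $\theta(I_{(\sqrt5)})=\mu_4$. Choose a Frobenius lift at $\sqrt5$ on which $\theta$ is trivial. Its trace $s\in\Om$ has absolute value at most $2\sqrt5$ in both embeddings, and $s\equiv6\pmod\p$. Since $17$ is inert in $K$, the non-zero integer $(6-s)(6-s')$ is divisible by $289$. But it is at most $(6+2\sqrt5)^2<110$, a contradiction.

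Hence $\theta^2=1$. This rules out $e_3=4$ and $e_5=4$, so $15\mid b$ by Corollary~\ref{coro:local}(1).
\end{proof}

\subsection{Forms with complex multiplication}

\begin{prop}\label{prop:CM}
Let $p\notin\{7,11,19\}$. Suppose that $\rb$ comes from a newform $\mathcal F$ as in Theorem~\ref{thm:PV}(3), with complex multiplication by $M/K$. Then the Hecke eigenvalues of $\mathcal F$ lie in $\Om$, and one of the following holds:
\begin{enumerate}
\item $M=\Q(\zeta_5)$, $6\mid a$ and $5\nmid bc$.
\item $M=K(\sqrt{-3})$ and $30\mid c$.
\end{enumerate}
\end{prop}
\begin{proof}
The field $M$ is one of the two imaginary fields in \eqref{eq:fields}. Both have class number one, and a single prime above each of $3$ and $5$. So the Hecke character of $\mathcal F$ has the form
\begin{equation}\label{eq:hecke}
\lambda((\alpha))=\epsilon_3(\alpha)\,\epsilon_5(\alpha)\prod_{j\in\Phi}j(\alpha)\qquad(\alpha\text{ prime to }15),
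\end{equation}
where $\Phi$ is a CM type and $\epsilon_\ell$ is a finite order character of the local units above $\ell$. The order of $\epsilon_\ell$ involves only the primes $2,3,5$. It therefore equals the order of the image under $\rb$ of the inertia group of $M$ above $\ell$. Recall also that $\rb$ has trace $0$ outside $\Gal_M$.

\smallskip
(1) Let $M=\Q(\zeta_5)$. The primes $2$ and $3$ are inert in $M/K$, and $\sqrt5$ is ramified. Lemma~\ref{lemma:2} gives $2\mid a$. Corollary~\ref{coro:local} and Table~\ref{table} give $3\mid a$ and $5\nmid bc$. Thus $\epsilon_3$ has order $5$, and $\epsilon_5$ has order $2$ or $10$. Hence $\lambda$ takes values in $M$. The Hecke eigenvalues are real, so they lie in $\Om$.

\smallskip
(2) Let $M=K(\sqrt{-3})$. Now $\sqrt5$ is inert, $3$ is ramified and $2$ splits. Corollary~\ref{coro:local} and Table~\ref{table} give $5\mid c$ and $3\nmid ab$. Thus $\epsilon_5$ has order $3$, and $\epsilon_3$ has order $2$ or $6$. As before, the eigenvalues lie in $\Om$.

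The product in \eqref{eq:hecke} is the norm from $M$ to $k$, where $k$ is $\Q(\sqrt{-3})$ or $\Q(\sqrt{-15})$. The value of $\lambda$ at a prime above $2$ is accordingly a sixth root of unity times $2$, or times $(1\pm\sqrt{-15})/2$. So the eigenvalue of $\mathcal F$ at $2$ lies in
\[
\{\pm2,\pm4\}\qquad\text{or in}\qquad\Big\{\pm1,\ \frac{\pm1\pm3\sqrt5}{2}\Big\},
\]
respectively. By Lemma~\ref{lemma:2} it is congruent to $0$, $-1$ or $\pm5$. The norms of the non-zero differences involve only the primes $2,3,5,7,11,19$. Hence the eigenvalue is $-1$, $c$ is even, and $k=\Q(\sqrt{-15})$.

Now take $\alpha=\zeta_3$ in \eqref{eq:hecke}. Its norm to $k$ is $1$, so $\epsilon_3(\zeta_3)\epsilon_5(\zeta_3)=1$. Since $\zeta_3$ is not a cube in $\F_{25}$, we have $\epsilon_5(\zeta_3)\ne1$. Therefore $\epsilon_3(\zeta_3)\ne1$, and in particular $e_3=12$.

Suppose that $3\nmid c$. Then $\kappa=1$ by Table~\ref{table}. By Lemma~\ref{lemma:krasner}, $\epsilon_3^2$ is the restriction to units of the cubic Hilbert symbol $(1+3\sqrt5,\,\cdot\,)$ of $\Q_3(\zeta_3,\sqrt5)$, or of its inverse. Taking the norm to $\Q_3(\zeta_3)$ gives
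\[
(1+3\sqrt5,\zeta_3)=(-44,\zeta_3)_{\Q_3(\zeta_3)}=1,
\]
because $-44\equiv1\pmod9$ is a cube in $\Q_3$. This contradicts $\epsilon_3(\zeta_3)\ne1$. Hence $3\mid c$.
\end{proof}

\section{The equation $x^5+y^p+z^3=0$}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $\rb$ is reducible, Proposition~\ref{prop:reducible} gives (1). Otherwise Theorem~\ref{thm:PV}(3) applies. A form with complex multiplication leads to (2) or (3), by Proposition~\ref{prop:CM}. A ghost leads to (4), by Proposition~\ref{prop:ghost} and Theorem~\ref{thm:symplectic}. The four divisibility conditions exclude one another, since $a,b,c$ are pairwise coprime.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Both statements are clear for trivial solutions, so assume $abc\ne0$. Part (i) holds in each case of Theorem~\ref{thmA}. That theorem also shows that $30\mid b$ in case (1), and that $b$ is prime to $30$ in the other cases.

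Let $7\le\ell<p^{1/4}-1$ be a prime and let $\idl\mid\ell$. Suppose that we are in case (1) and $\ell\nmid b$, or in another case and $\ell\mid b$. Then
\[
s\equiv\pm(N\idl+1)
\]
modulo a prime above $p$, for some $s\in\Om$ with $|s|,|s'|\le2\sqrt{N\idl}$. In the first situation $s$ is the trace of $\Frob_\idl$ on $J$, and we use Proposition~\ref{prop:reducible}. In the second it is the trace for the form $\mathcal F$ of Proposition~\ref{prop:CM} or for the ghost, and we use \eqref{eq:special}. The norm of $s\mp(N\idl+1)$ is then a non-zero multiple of $p$. Its absolute value is at most $(\sqrt{N\idl}+1)^4\le(\ell+1)^4<p$, a contradiction.
\end{proof}

\begin{remark}\label{rem:B}
In the proof of \cite[Theorem A]{PV}, the primes $71,79,89,101,109$ are excluded only at level $(3\sqrt5)^3$. That level does not occur when $3\mid b$ or $5\mid b$. So the implication $\gcd(b,15)>1\Rightarrow30\mid b$ holds for these five exponents as well. With this addition, Theorem~\ref{thmB} contains \cite[Theorem B]{PV} for $p\ge7$.
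\end{remark}

As is pointed out in \cite{CPV}, applying Conjecture~\ref{conj} requires control of the geometric endomorphisms of the Frey variety. For large $p$ this follows from a general finiteness theorem.

\begin{lemma}\label{lemma:End}
If $p$ is sufficiently large, then $\End_{\overline K}J(a,c)\otimes\Q=K$ for every non-trivial primitive solution $(a,b,c)$ to \eqref{eq:5p3}.
\end{lemma}
\begin{proof}
Let $A$ be an abelian scheme over a smooth curve $U$ over a number field $k$, and fix a prime $\ell$. Cadoret and Tamagawa \cite[Theorem 1.1]{CT} prove that, for all but finitely many $t\in U(k)$, the $\ell$-adic Galois image of $A_t$ is open in that of the generic fibre. For such $t$, the two fibres have the same geometric endomorphism algebra by Faltings' theorem. In our family this algebra is $K$, so only finitely many $t\in\Q$ are exceptional.

The numerator of $1-t$ is $\pm b^p$, and $|b|>1$ by Mih\u{a}ilescu's theorem on Catalan's equation \cite{Mih}. Hence each exceptional $t$ arises from only finitely many $p$.
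\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $(a,b,c)$ be a non-trivial primitive solution with $p$ large. By Lemma~\ref{lemma:End} and Conjecture~\ref{conj}, the image of $\rb$ contains $\mathrm{SL}_2(\F_\p)$. In the first three cases of Theorem~\ref{thmA} the image is solvable, so the fourth case holds. That is, $6\mid c$, $5\nmid abc$ and $p\not\equiv\pm19,\pm29\pmod{60}$.
\end{proof}

\end{document}
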